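\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\mathbf e}
\newcommand{\w}{\mathbf w}
\newcommand{\vv}{\mathbf v}
\newcommand{\SL}{\operatorname{SL}}
\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{coro}[theo]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{rems}[theo]{\sc Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[Badly approximable in prescribed degrees]{Numbers that are badly approximable in some degrees and not in others}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the properties of being badly approximable by algebraic numbers of degree at most $n$, for $n=1,2,\ldots$, are independent of one another. Given two disjoint finite sets of degrees, the real numbers that are badly approximable in every degree from the first set and in no degree from the second form a set of full Hausdorff dimension. In particular, $(\xi,\xi^2)$ can be a badly approximable vector while $\xi$ has unbounded partial quotients.
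\end{abstract}

\maketitle

\section{Introduction}

Let $n$ be a positive integer, and let $H(\cdot)$ denote the naive height of an integer polynomial or of an algebraic number. A real number $\xi$ is called \textit{$n$-badly approximable} if there is a $c>0$ such that
\[
|P(\xi)|\geq c\,H(P)^{-n}\quad\text{for all nonzero }P\in\ZZ[T]\text{ of degree at most }n.
\]
We write $\B_n$ for the set of these numbers. We write $\B_n^*$ for the set of $\xi$ for which there is a $c>0$ such that $|\xi-\alpha|\geq c\,H(\alpha)^{-n-1}$ for all real algebraic $\alpha$ of degree at most $n$. The mean value theorem gives $\B_n\subset\B_n^*$, and both sets have Lebesgue measure zero \cite{Be1}. The set $\B_1$ consists of the irrationals with bounded partial quotients, and $\B_n$ contains every real algebraic number of degree $n+1$. Whether $\B_n$ contains a transcendental number was asked by Davenport for $n=2$ and by Bugeaud in general (see \cite[Problem~24]{Bu} and \cite{Bu2}). This was answered by Badziahin and Velani \cite{BV} and by Beresnevich \cite{Be2}, respectively. It is now known that $\bigcap_n\B_n$ has full Hausdorff dimension \cite{Ya} and that each $\B_n$ is a winning set \cite{BNY}.

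These results show that the conditions for different degrees can hold together. Can one of them hold while another fails? Neither measure nor winning decides this, since $\B_n\setminus\B_m$ is a null set whose complement is winning. There are some easy examples with $m>n$. An algebraic number of degree $n+1$ lies in no $\B_m$ with $m>n$, and a continued fraction with bounded partial quotients and very long repetitions lies in $\B_1$ only. For $m<n$ we are not aware of any number previously shown to lie in $\B_n\setminus\B_m$. The expected elements of $\B_2\setminus\B_1$ are the cubic irrationals, but no cubic irrational is known to have unbounded partial quotients.

We prove that every finite pattern occurs. Call a subset of $\RR$ \textit{thick} if its intersection with each nonempty open interval has Hausdorff dimension one.

\begin{theo}\label{thmMain}
Let $I$ be a finite set of positive integers and let $S\subset I$. Then
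\[
\bigcap_{n\in S}\B_n\ \setminus\bigcup_{m\in I\setminus S}\B_m^*
\]
is thick.
\end{theo}

\begin{coro}\label{coroMain}
If $m\neq n$, then $\B_n\setminus\B_m$ and $\B_n^*\setminus\B_m^*$ are thick. For every $n\geq2$, there is a thick set of transcendental numbers $\xi$ with unbounded partial quotients for which $(\xi,\xi^2,\ldots,\xi^n)$ is a badly approximable vector.
\end{coro}

\begin{rems}
The case $S=I$ of Theorem~\ref{thmMain} is due to Beresnevich \cite{Be2}. Our approximation constants depend on $I$, and we do not prove the corresponding statement for infinite $I$.

Each degree corresponds to a trajectory in a space of lattices. We have to keep some of these trajectories in a fixed compact set while the others make deeper and deeper excursions, and only the one parameter $\xi$ is available. The parameters that satisfy the first requirement up to time $t$ have exponentially small measure, so qualitative equidistribution theorems say nothing about them. Instead we use the principle that a set of nondense orbits of nearly full dimension is subject to rigidity. This principle appears for commuting maps in \cite{BET} (see also \cite{EFS}). There is no suitable commuting map here, and we prove the rigidity statement that we need, Theorem~\ref{thmDecouple}, directly.

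Several other ideas come from earlier work. The contraction inequality in Section~\ref{secAverage} is of the kind introduced in \cite{EMM}, and the use of an auxiliary diagonal flow to control polynomials with small derivative is taken from \cite{Ya,BNY}. New directions are found by comparing nearby orbits, as in \cite{Ra,BQ,MMO}. The proof of Proposition~\ref{propClosing} follows the pattern of the closing lemmas in \cite{EMV,LMMSW}. Adding many independent small displacements to fill a segment is a device used in \cite{EK}.
\end{rems}

\subsection{Organization of this paper}
In Section~\ref{secAverage} we construct a function whose average decreases along the trajectories and which keeps them bounded. Section~\ref{secDecouple} shows that, in the limit, the trajectories for the different degrees can be moved independently. In Section~\ref{secDimension} we use this to insert excursions into a Cantor set, which proves Theorem~\ref{thmMain}.

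\section{Averaging keeps lattices bounded}\label{secAverage}

Fix $S\subset I$ with $I\neq\emptyset$. In this section the constants implied by $\ll$ depend only on $I$.

\subsection{The lattices attached to a number}
Let
\[
G=\prod_{n\in I}\SL_{n+1}(\RR),\qquad\Gamma=\prod_{n\in I}\SL_{n+1}(\ZZ),\qquad X=G/\Gamma.
\]
A point of $X$ is a tuple $x=(x^n)_{n\in I}$ of unimodular lattices. We write vectors of $\RR^{n+1}$ as $v=(v_0,\ldots,v_n)$ and let $\lambda(\cdot)$ be the length of a shortest nonzero vector of a lattice. Define $a_t,z_l\in G$ to have $n$-th components
\[
a_t=e^{-t/(n+1)}\operatorname{diag}(e^t,1,\ldots,1),\qquad
z_l=e^{-2l/(n+1)}\operatorname{diag}(e^l,e^l,1,\ldots,1).
\]
Let $V=\bigoplus_{n\in I}\RR^n$. For $w=(w^n)\in V$, let $u_w\in G$ act on $\RR^{n+1}$ by adding $\sum_{j=1}^nw^n_jv_j$ to $v_0$. Then $a_tu_wa_{-t}=u_{e^tw}$. Let $\e_n$ be the first basis vector of the summand $\RR^n$, put $\e=\sum_n\e_n$, and scale the Euclidean norm on $V$ so that $|\e|=1$. Note that $z_l$ commutes with $u_{s\e}$.

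Let $\rho(\xi)\in G$ act on the coefficient vectors of polynomials of degree at most $n$ by $P(T)\mapsto P(T+\xi)$. Its entries are $\binom ji\xi^{j-i}$. Put
\[
\Lambda(\xi,t)=a_t\rho(\xi)\Gamma.
\]
The lattice $\Lambda(\xi,t)^n$ consists of the vectors
\begin{equation}\label{eqnVector}
e^{-t/(n+1)}\bigl(e^tP(\xi),P'(\xi),\ldots,P^{(n)}(\xi)/n!\bigr),\qquad P\in\ZZ[T],\ \deg P\leq n.
\end{equation}

We use the theorem of Kleinbock and Margulis \cite{KM} in the form given in \cite[Theorem~2.2]{Kl}, specialized to polynomial maps.

\begin{theo}[Quantitative nondivergence]\label{thmKM}
There is a $\theta>0$, depending only on $I$, with the following property. Let $n\in I$, let $J$ be a bounded interval, let $0<\varrho\leq1$, and let $g:\RR\to\SL_{n+1}(\RR)$ be polynomial of degree at most $n$. Suppose that $\sup_{s\in J}\|g(s)\vv\|\geq\varrho^k$ whenever $\vv$ is a nonzero exterior product of $k$ vectors of $\ZZ^{n+1}$. Then
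\[
\bigl|\{s\in J\mid\lambda(g(s)\ZZ^{n+1})<\delta\}\bigr|\ll(\delta/\varrho)^{2\theta}|J|\quad\text{for all }\delta>0.
\]
In particular, $\int_J\lambda(g(s)\ZZ^{n+1})^{-\theta}ds\ll\varrho^{-\theta}|J|$.
\end{theo}

Put
\[
\epsilon=\min_{n\in I}\frac{\theta}{4n(n+1)},\qquad h_l(x)=\sum_{n\in I}\lambda(z_lx^n)^{-\theta}.
\]
Let $\tau$ be a large integer, and write $R=e^\tau$ and $a=a_\tau$. A \textit{node} is a pair $\nu=(\xi,t)$ with $\xi\in\RR$, $t\in\tau\NN$ and $t\geq12\tau$. Its \textit{children} are the nodes
\[
\nu(s)=(\xi+e^{-t}s,\,t+\tau),\qquad|s|\leq1.
\]
For bounded $s$ we have
\begin{equation}\label{eqnLine}
a_t\rho(e^{-t}s)a_{-t}=u_{s\e}+O(e^{-t}),
\end{equation}
so $\Lambda(\nu(s))$ is close to $au_{s\e}\Lambda(\nu)$ when $t$ is large.

\begin{prop}\label{propPhi}
There is a $C_0\geq1$, depending only on $I$, with the following property. For every $\kappa>0$ and all large $\tau$, there is a finite Borel function $\Phi$ on the set of nodes such that, for every $\nu=(\xi,t)$,
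\begin{align}
\Phi(\nu)&\geq e^{-\epsilon l}h_l(\Lambda(\nu))\quad\text{for }l=0,1,\ldots,t,\label{eqnPhiLower}\\
\int_{-1}^1\Phi(\nu(s))\,ds&\leq\kappa\Phi(\nu)+C_0.\label{eqnPhi}
\end{align}
\end{prop}

\subsection{Proof of Proposition~\ref{propPhi}}
We need a local estimate and a global one.

\begin{lemm}\label{lemmLocal}
For every $x\in X$,
\[
\int_{-1}^1h_0(au_{s\e}x)\,ds\ll1+R^{-4\epsilon}\sum_{l=0}^{\tau}h_l(x).
\]
\end{lemm}

\begin{proof}
Let $\vv\neq0$ be an exterior product of $k$ vectors of $x^n$, where $1\leq k\leq n$, and put $\beta=k/(n+1)$. For $j=0,1,2$, let $p_j$ be the norm of the part of $\vv$ that involves exactly $j$ of the first two basis vectors. Then $p_0^2+p_1^2T+p_2^2T^2=\det(G'+TG'')$, where $G''$ and $G'$ are the Gram matrices of the projections of our $k$ vectors to the first two and to the remaining coordinates. These two forms can be diagonalized simultaneously, so the polynomial has only real roots. Hence $p_0p_2\leq p_1^2$.

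With $p=\max(p_0,Rp_1,Rp_2)$, a direct computation gives
\[
\sup_{|s|\leq1}\|au_{s\e}\vv\|\gg R^{-\beta}p.
\]
Define $y\in[0,1]$ by $R^{y-1}p=\max(p_0,p/R)$. Then $R^{jy}p_j\leq R^{y-1}p$ for $j=0,1,2$, where for $j=2$ and $y>0$ we use $p_2\leq p_1^2/p_0$. Therefore $\|z_{y\tau}\vv\|\ll R^{y-1-2\beta y}p$. Moreover,
\[
1-y+2\beta y-\beta=(1-y)(1-\beta)+y\beta\geq\tfrac1{n+1}.
\]
Rounding $y\tau$ to an integer and applying Minkowski's theorem, we obtain
\[
\sup_{|s|\leq1}\|au_{s\e}\vv\|\gg R^{1/(n+1)}\lambda_0^k,\qquad\text{where }\lambda_0=\min_{l=0,\ldots,\tau}\lambda(z_lx^n).
\]
Thus Theorem~\ref{thmKM} applies with $\varrho\gg\min(1,R^{1/(n(n+1))}\lambda_0)$. Summing over $n$ gives the lemma.
\end{proof}

\begin{lemm}\label{lemmGlobal}
For each bounded interval $J$, the integral $\int_Jh_l(\Lambda(\xi,t))\,d\xi$ is bounded uniformly in $l,t\geq0$.
\end{lemm}

\begin{proof}
Let $\vv$ be the exterior product of $k$ linearly independent integer polynomials. The coordinate of $\rho(\xi)\vv$ with indices $0,\ldots,k-1$ is a constant multiple of their Wronskian. It is a nonzero integer polynomial in $\xi$ of bounded degree, so its supremum on $J$ is bounded below in terms of $J$ and $I$. The element $z_la_t$ does not contract this coordinate. Now apply Theorem~\ref{thmKM}.
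\end{proof}

By Lemma~\ref{lemmGlobal}, the function
\[
D(\xi)=\sum_{t\in\tau\NN}e^{-\epsilon t/4}\sum_{l=0}^th_l(\Lambda(\xi,t))
\]
is locally integrable. Define
\[
\Phi(\xi,t)=\sum_{l=0}^te^{-\epsilon l}h_l(\Lambda(\xi,t))+e^{-\epsilon t/2}\int_{-2}^2D(\xi+e^{-t}s)\,ds.
\]
Then \eqref{eqnPhiLower} holds. To prove \eqref{eqnPhi}, we split $\Phi(\nu(s))$ into three parts.

For $l\leq t-\tau$, put $\eta=e^{-t}s$ and $g=z_la_{t+\tau}$. Then
\[
z_l\Lambda(\nu(s))=\bigl(g\rho(\eta)u_{-\eta\e}g^{-1}\bigr)\,au_{s\e}z_l\Lambda(\nu).
\]
The matrix $\rho(\eta)u_{-\eta\e}$ is $\rho(\eta)$ with its $(0,1)$ entry replaced by zero. For $j\geq2$, conjugation by $g$ multiplies the $(0,j)$ entry, which is $O(e^{-2t})$, by $e^{l+t+\tau}$. It multiplies the $(1,j)$ entry, which is $O(e^{-t})$, by $e^l$. So the matrix in parentheses is bounded. By Lemma~\ref{lemmLocal}, these values of $l$ contribute
\[
\ll1+(\tau+1)R^{-3\epsilon}\Phi(\nu)
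\]
to the integral in \eqref{eqnPhi}.

The terms with $t-\tau<l\leq t+\tau$ sum to at most $e^{-\epsilon(t-\tau)+\epsilon(t+\tau)/4}D(\xi+e^{-t}s)$. As $t\geq12\tau$, they contribute at most $R^{-\epsilon}\Phi(\nu)$. Finally, by Fubini's theorem, the last term of $\Phi(\nu(s))$ contributes at most $4R^{-\epsilon/2}\Phi(\nu)$. This proves the proposition.

\subsection{Choice of constants}\label{subsecConstants}
Put
\[
d=\dim V,\qquad C_1=2\cdot4^dC_0,\qquad M=3dC_1,\qquad\kappa=4^{-d-2},
\]
so that $\kappa M+C_0\leq M$. Fix any $\tau$ so large that Proposition~\ref{propPhi} holds, $R\geq100$ and $R^\epsilon\geq4$.

The set $K=\{x\mid h_0(x)\leq M\}$ is compact by Mahler's criterion. Choose $\delta_0>0$ so small that the open set
\[
\Omega=\{x\in X\mid\lambda(x^n)>\delta_0\text{ for all }n\in S\}
\]
satisfies
\begin{equation}\label{eqnOmega}
u_wgu_{w'}K\subset\Omega\quad\text{whenever }|w|\leq4,\ \|g-1\|\leq1,\ |w'|\leq14.
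\end{equation}
Here the norm of a matrix is the largest absolute value of an entry. Membership in $\Omega$ depends only on the components indexed by $S$.

\section{Decoupling of the degrees}\label{secDecouple}

Call a lower semicontinuous function $\Psi:X\to[0,\infty]$ \textit{admissible} if
\begin{align}
\Psi&\geq e^{-\epsilon l}h_l&&\text{for }l=0,1,2,\ldots,\label{eqnA1}\\
\int_{-1}^1\Psi(au_{s\e}x)\,ds&\leq\kappa\Psi(x)+C_0&&\text{for }x\in\Omega.\label{eqnA2}
\end{align}
In Section~\ref{secDimension}, $\Psi$ will be a lower limit of $\Phi$, and it will be finite only at limits of points that can be reached without leaving $\Omega$.

Let $W\subset V$ be a subspace containing $\e$, and let $B_r$ be the closed ball of radius $r$ about $0$ in $W$. Put
\[
A_W(x)=\frac1{|B_4|}\int_{B_4}\Psi(u_wx)\,dw,\qquad Z_W=\{x\mid A_W(x)\leq M\}.
\]
The function $A_W$ is lower semicontinuous by Fatou's lemma, and $Z_W\subset u_{B_4}K$. So $Z_W$ is compact.

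\begin{theo}[Decoupling]\label{thmDecouple}
Let $\Psi$ be admissible, and suppose that $\Psi(x)\leq M$ for some $x$. Then $Z_W\neq\emptyset$ for some subspace $W$ that contains $\e_n$ for every $n\in I$.
\end{theo}

We will enlarge $W$ one dimension at a time. Until Section~\ref{subsecProofDecouple}, fix $W\ni\e$ with $Z_W\neq\emptyset$, and write $A=A_W$ and $Z=Z_W$. Implied constants may now depend on $W$ and $\tau$.

\subsection{A random walk and its companions}

\begin{lemm}\label{lemmStep}
Suppose that $u_{B_4}x\subset\Omega$, and let $w$ be a random point of $B_2$ with density at most $4/|B_1|$. Then $\EE A(au_wx)\leq\frac18A(x)+C_1$.
\end{lemm}

\begin{proof}
Since $u_{w'}au_w=au_{w+w'/R}$, the expectation is at most
\[
\frac4{|B_1|}\int_{B_3}\Psi(au_wx)\,dw\leq\frac2{|B_1|}\int_{B_4}\int_{-1}^1\Psi(au_{s\e}u_wx)\,ds\,dw.
\]
By \eqref{eqnA2}, this is at most $2\cdot4^d(\kappa A(x)+C_0)$.
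\end{proof}

If $x\in Z$, then the lemma and Markov's inequality show that $au_wx\in Z$ for at least half of the $w\in B_1$. This defines a random walk on $Z$. Given $x_k$, choose $w_k$ uniformly among these $w$, and put $x_{k+1}=au_{w_k}x_k$. Then
\[
x_k=a^ku_{\w_k}x_0,\qquad\w_k=\sum_{i<k}R^{-i}w_i\in B_2.
\]
For $k\geq1$, the vector $\w_k$ has density at most $2^k/|B_1|$. All estimates below are uniform in $x_0\in Z$.

\begin{lemm}\label{lemmPoly}
Let $q\neq0$ be a real polynomial on $W$ of degree at most $r$, where $r\geq1$. For all $k\geq1$ and $0<\delta<1$,
\[
\PP\bigl(|q(\w_k)|\leq\delta\sup\nolimits_{B_2}|q|\bigr)\ll_r\delta^{1/(2r)}.
\]
\end{lemm}

\begin{proof}
Normalize the supremum to be $1$ and put $\eta=\delta^{1/r}$. We claim that the points $w\in B_2$ within distance $\eta$ of $\{|q|\leq\delta\}$ have measure $\ll_r\eta$. For those with $|q(w)|\leq2\delta$, this is the Remez inequality of \cite{BG}. At any other such point, Taylor's formula gives a multi-index $\beta\neq0$ with $\eta^{|\beta|}|\partial^\beta q(w)|\gg_r|q(w)|$. Hence $\eta|\partial_if(w)|\gg_r|f(w)|$ for some $i$ and some nonzero polynomial $f$ among $q$ and its derivatives. On a line parallel to the $i$-th axis, this inequality holds only within $O_r(\eta)$ of a complex root of $f$. The claim follows.

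Let $j$ be the least integer with $2R^{-j}\leq\eta$. Then $|\w_k-\w_{\min(j,k)}|\leq\eta$, so the probability in question is $\ll_r2^j\eta\ll\eta^{1/2}$.
\end{proof}

Next we let a nearby point follow the walk. Let $Q<G$ consist of the elements whose first row, in each factor, has the form $(*,0,\ldots,0)$. Conjugation by $a$ does not increase $\|p-1\|$ for $p\in Q$. Taking first rows identifies $Q\backslash G$ with a product of projective spaces, in which $w\mapsto Qu_w$ embeds $V$ as an affine chart. Let $\mathbf H$ be the real algebraic subgroup of $G$ that stabilizes the Zariski closure of $W$, and let $\mathfrak h$ be its Lie algebra.

Each element of $\operatorname{Lie}G$ induces a polynomial vector field of degree at most two on $V$, and it lies in $\mathfrak h$ exactly when this field is tangent to $W$. Identifying $V$ with the Lie algebra of $u_V$, we have in particular
\begin{equation}\label{eqnHV}
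\mathfrak h\cap V=W.
\end{equation}

Choose a linear complement $\mathfrak r$ of $\mathfrak h$ and a small compact neighborhood $\mathcal N$ of $1$ in $G$. Every $g\in\mathcal N$ can be written as $g=h\exp Y(g)$, with $h\in\mathbf H(\RR)$ near $1$ and $Y(g)\in\mathfrak r$ near $0$. By the implicit function theorem, for $g\in\mathcal N$ and $w\in B_2$ we can write
\[
u_{\phi_g(w)}\,g=p_g(w)\,u_{f_g(w)}u_w,\qquad\phi_g(w)\in W,\quad f_g(w)\in W^\perp,\quad p_g(w)\in Q.
\]
These functions are smooth in $(g,w)$. For $g=u_v$ with $v\in W^\perp$, they equal $w$, $v$ and $1$, respectively. It follows that
\begin{equation}\label{eqnAdd}
f_{u_vg}=f_g+v+O(|v|\,\|g-1\|)\qquad(v\in W^\perp).
\end{equation}
The graph of $f_g$ is a piece of the image of $W$ under $g$, so $f_g$ depends only on $Y=Y(g)$. Moreover,
\begin{equation}\label{eqnQuad}
f_g=q_Y+O(|Y|^2),
\end{equation}
where $q_Y$ is the normal component along $W$ of the vector field of $Y$. The map $Y\mapsto q_Y$ is linear and injective on $\mathfrak r$. We scale the norm on $\mathfrak r$ so that $\sup|f_g|\leq|Y(g)|$.

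For $g\in\mathcal N$, define the \textit{companion} of the walk by $x_0^g=gx_0$ and, for $k\geq1$,
\begin{equation}\label{eqnComp}
x_k^g=a^ku_{\phi_g(\w_k)}gx_0=\bigl(a^kp_g(\w_k)a^{-k}\bigr)\,u_{R^kf_g(\w_k)}\,x_k.
\end{equation}
The factor in parentheses is $1+O(\|g-1\|)$.

\begin{lemm}\label{lemmComp}
If $R^k\sup|f_g|\leq10$, then $\EE A(x_k^g)\leq2^{-k}A(gx_0)+2C_1$.
\end{lemm}

\begin{proof}
For $i<k$, we have $u_{B_4}x_i^g\subset\Omega$ by \eqref{eqnOmega} and \eqref{eqnComp}. Also $x_{i+1}^g=au_{w_i'}x_i^g$, where $w_0'=\phi_g(w_0)$ and
\[
w_i'=R^i\bigl(\phi_g(\w_i+R^{-i}w_i)-\phi_g(\w_i)\bigr)\quad\text{for }i\geq1.
\]
Since $\mathcal N$ is small, the map $w_i\mapsto w_i'$ is $C^1$-close to the identity. Given the past, $w_i'$ therefore lies in $B_2$ and has density at most $4/|B_1|$. Now iterate Lemma~\ref{lemmStep}.
\end{proof}

\subsection{Transversal spreading}
A \textit{path} of length $N$ is an outcome $\omega=(w_0,\ldots,w_{N-1})$. Call it \textit{regular} if $\Psi(a^{-l}x_N)\leq4^l$ for all integers $l\in[\sqrt N,N]$. We have $a^{-l}x_N=u_wx_{N-l}$, where $w\in B_2$ has conditional density at most $2^l/|B_1|$. Hence $\EE\Psi(a^{-l}x_N)\ll2^l$, and a path is regular with probability $1-O(2^{-\sqrt N})$.

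In the $n$-th factor, $z_{l\tau}a^{-l}=R^{-l/(n+1)}\operatorname{diag}(1,R^l,1,\ldots,1)$. So, for a regular path and $l\in[\sqrt N,N]$, \eqref{eqnA1} and $R^\epsilon\geq4$ give
\begin{equation}\label{eqnDio1}
\|v\|+R^l|v_1|\geq R^{l/(2n+2)}\quad\text{for all nonzero }v\in x_N^n.
\end{equation}
Since $a^{-l}x_N$ lies in a fixed compact set, we also have
\begin{equation}\label{eqnDio2}
\|v\|+R^l|v_0|\gg R^{l/(n+1)}\quad\text{for all nonzero $v$ in the dual lattice of }x_N^n.
\end{equation}

\begin{prop}\label{propClosing}
Suppose that $\e_n\notin W$ for some $n\in I$. Then there is a $c_1>0$ such that the following holds for all large $N$ and all $x_0,y\in Z$. The probability that the path is regular and that $x_N=gy$ for some $g\in\mathcal N$ with $|Y(g)|\leq R^{-N}$ is at most $e^{-c_1N}$.
\end{prop}

We will use the proposition through the following consequence.

\begin{coro}\label{coroPartners}
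Under the same hypothesis, there is a $c_2>0$ with the following property. Let $N$ be large, and let $\mathcal G$ be a set of regular paths of length $N$ with $\PP(\mathcal G)\geq\frac12$. Then there is an $\omega\in\mathcal G$ such that, for at least $c_2N$ integers $i\in[0,2N)$, some $\omega_i\in\mathcal G$ satisfies
\[
x_N(\omega_i)=g_ix_N(\omega),\qquad\|g_i-1\|\ll1/N,\qquad R^{-i}\ll|Y(g_i)|\leq R^{-i}.
\]
\end{coro}

\begin{proof}
Partition $Z$ into $N^{O(1)}$ Borel cells, each contained in $\{gy\mid\|g-1\|\leq1/N\}$ for some center $y$. If $x_N(\omega)=gy$ in this way, put $Y_\omega=Y(g)$. For two points $gy,g'y$ of a cell we have $|Y(g'g^{-1})|=(1+o(1))|Y(g')-Y(g)|$, because right translation by $g^{-1}$ on $\mathbf H(\RR)\backslash G$ is locally $C^1$-close to the identity.

For $\omega\in\mathcal G$, let $m_i(\omega)$ be the probability of the set of $\omega'\in\mathcal G$ that end in the same cell as $\omega$ and satisfy $|Y_{\omega'}-Y_\omega|\leq\frac12R^{-i}$. Counting cells gives $\int_{\mathcal G}\log(1/m_0)\,d\PP\ll\log N$, and Proposition~\ref{propClosing} gives $m_{2N}\leq e^{-c_1N}$. Therefore
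\[
\sum_{i<2N}\int_{\mathcal G}\log\frac{m_i}{m_{i+1}}\,d\PP\geq\frac{c_1N}3.
\]
Divide $\mathfrak r$ into cubes of diameter $\frac12R^{-i-1}$. Then $m_{i+1}(\omega)$ is at least the mass of the cube containing $Y_\omega$, and $m_i(\omega)$ is at most the total mass of $O(1)$ nearby cubes. So $\int_{\mathcal G}m_i/m_{i+1}\,d\PP\ll1$. Since $\log^2t\leq t$ for $t\geq1$, the Cauchy--Schwarz inequality yields
\[
\sum_{i<2N}\PP\{\omega\in\mathcal G\mid m_i(\omega)>m_{i+1}(\omega)\}\gg N.
\]
Choose $\omega$ for which $\gg N$ of these strict inequalities hold. Each of them provides a path $\omega_i$.
\end{proof}

\subsection{Proof of Proposition~\ref{propClosing}}
The next lemma is the only place where we use that the degrees are distinct.

\begin{lemm}\label{lemmAlgebra}
Let $\FF\subset\KK$ be fields of characteristic zero, and let $\mathfrak l\subset\bigoplus_{n\in I}\mathfrak{sl}_{n+1}(\FF)$ be a Lie subalgebra acting irreducibly on each $\FF^{n+1}$. Suppose that $E=\sum_nE_n\in\mathfrak l\otimes\KK$, where each $E_n\in\mathfrak{sl}_{n+1}(\KK)$ is nilpotent of rank one. Then each $E_n$ lies in $\mathfrak l\otimes\KK$.
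\end{lemm}

\begin{proof}
We may assume that $\KK$ is algebraically closed. The algebra $\mathfrak l$ is reductive. Over $\overline\FF$, decompose it into its center and its simple ideals, and decompose each $\overline\FF^{n+1}$ into irreducible summands. Let $E^{\mathfrak s}$ be the component of $E$ in the simple ideal $\mathfrak s$.

Suppose that $E^{\mathfrak s}\neq0$ and that $\mathfrak s$ acts nontrivially on a summand $U$. Write $U=U'\otimes U''$, with $\mathfrak s$ acting on $U'$ and the complementary ideal on $U''$. Then $E^{\mathfrak s}$ is not a scalar on $U'$. Putting the action of $E-E^{\mathfrak s}$ on $U''$ in triangular form, we find that
\begin{equation}\label{eqnRank}
\operatorname{rank}(E|_U)\geq\dim U''\geq1.
\end{equation}

As $E_n$ has rank one, it is nonzero on exactly one summand $U_n$, and it is not a scalar there. By \eqref{eqnRank}, exactly one simple ideal $\mathfrak s_n$ acts nontrivially on $U_n$, and $\mathfrak s_n$ acts trivially on the other summands of $\overline\FF^{n+1}$. Taking traces shows that $E^{\mathfrak s_n}$ acts on $\KK^{n+1}$ as $E_n$.

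An irreducible semisimple Lie algebra of endomorphisms of $U$ that contains a nilpotent element of rank one is $\mathfrak{sl}(U)$ or $\mathfrak{sp}(U)$ (see \cite[Theorem~1.4]{Ka}). So $\mathfrak s_n$ determines $\dim U_n$. By irreducibility over $\FF$, the summands of $\overline\FF^{n+1}$ are the Galois conjugates of $U_n$, and these correspond bijectively to the conjugates of $\mathfrak s_n$. Hence $\mathfrak s_n$ determines $n+1$, and the ideals $\mathfrak s_n$ are distinct.

If $\mathfrak s_n$ acted nontrivially on a summand of $\overline\FF^{m+1}$ with $m\neq n$, then that summand would be $U_m$ by \eqref{eqnRank}, and so $\mathfrak s_n=\mathfrak s_m$. It follows that $E_n=E^{\mathfrak s_n}$.
\end{proof}

Suppose that the proposition fails. Then there is a sequence of choices of $N\to\infty$, $x_0$ and $y$ for which the event $\mathcal E$ in its statement has probability $e^{-o(N)}$. Along this sequence, choose integers $k_1<\cdots<k_r$, where $r=\dim G+2$, such that
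\[
k_1\geq\sqrt N+\log(1/\PP(\mathcal E)),\qquad k_{j+1}/k_j\to\infty,\qquad N/k_r\to\infty.
\]

\subsubsection{Integer matrices}
Stop the walk the first time that the conditional probability of $\mathcal E$ falls below $\frac12\PP(\mathcal E)$. The stopped paths account for at most half of $\mathcal E$, so we can fix a path $\omega_0\in\mathcal E$ that is never stopped. Let $\mathcal E_j$ be the set of paths in $\mathcal E$ that share their first $N-k_j$ steps with $\omega_0$. Given these steps, $\mathcal E_j$ has probability at least $\frac12\PP(\mathcal E)$.

Write $y=b\Gamma$ with $b$ bounded. For $\omega\in\mathcal E$, write $x_N(\omega)=g_\omega b\Gamma$, with $g_\omega$ as in the proposition and measurable in $\omega$. We also have $x_N(\omega)=u_{w(\omega)}x_N(\omega_0)$, where $w(\omega)=R^N(\w_N(\omega)-\w_N(\omega_0))\in W$. Hence
\[
\gamma_\omega=b^{-1}g_\omega^{-1}u_{w(\omega)}g_{\omega_0}b\in\Gamma.
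\]
For $\omega\in\mathcal E_j$, both $|w(\omega)|$ and $\|\gamma_\omega\|$ are $O(R^{k_j})$.

\subsubsection{The group they generate}
We pass to an ultrapower ${}^*\RR$ along our sequence and keep the same notation for the resulting objects. Let $\mathcal O_j$ be the ring of $t\in{}^*\RR$ with $|t|\leq R^{Ck_j}$ for some $C\in\NN$. Its maximal ideal $\mathcal I_j$ consists of the $t$ with $|t|\leq R^{-Ck_j}$ for all $C\in\NN$. Let $\FF_j$ be the field of fractions of $\mathcal O_j\cap{}^*\ZZ$. Both $\FF_j$ and $\RR$ are subfields of $\mathcal O_j$, and so they embed in $\KK_j=\mathcal O_j/\mathcal I_j$.

Let $\mathbf L_j$ be the Zariski closure of the abstract group generated by the $\gamma_\omega$ with $\omega\in\mathcal E_j$. It is an algebraic group over $\FF_j$, and its formation commutes with extension of the field. The groups $\mathbf L_j$ increase with $j$. So there is a $j<r$ for which $\mathbf L_j$ and $\mathbf L_{j+1}$ have the same identity component $\mathbf L$. This group is defined over $\FF=\FF_j$. Let $\mathfrak l$ be its Lie algebra over $\FF$, and put $\KK=\KK_j$.

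The relation $\gamma_\omega\gamma_{\omega'}^{-1}\in\mathbf L$ divides $\mathcal E_{j+1}$ into finitely many classes. Each class is defined by finitely many polynomial equations, so it is an ultraproduct of Borel sets. One class $\mathcal E'$ has conditional probability at least $\PP(\mathcal E)/C$ for some $C\in\NN$. Fix $\omega'\in\mathcal E'$ and put $b'=g_{\omega'}b$, so that $x_N(\omega')=b'\Gamma$.

Since $R^{-N}\in\mathcal I_j$, every $g_\omega$ reduces to an element of $\mathbf H(\KK)$. The same is true of $u_{w(\omega)}$ for $\omega\in\mathcal E_j$. Therefore, over $\KK$,
\begin{equation}\label{eqnLH}
b'\mathbf Lb'^{-1}\subset\mathbf H.
\end{equation}

\subsubsection{This group contains $u_W$}
By Chevalley's theorem, $\mathbf L$ is the stabilizer of a line $\FF p$ in a representation $\pi$. We can take $\pi$ to be an exterior power of a space of polynomials of bounded degree in the matrix entries, so that it is defined over $\ZZ$. We take $p$ to have entries in $\mathcal O_j\cap{}^*\ZZ$. A rational eigenvalue of an invertible integer matrix with integer inverse is $\pm1$. Applying this to $\pi(\gamma_\omega\gamma_{\omega'}^{-1})$ gives
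\[
\pi(u_{w(\omega)-w(\omega')}b')p=\pm\pi(g_\omega b)p\qquad(\omega\in\mathcal E').
\]
The right side has norm at most $R^{Ck_j}$, for some $C\in\NN$ independent of $\omega$.

Put $k=k_{j+1}$. Then $w(\omega)-w(\omega')=R^k(\w-\w')$, where $\w$ and $\w'$ are the values of $\w_k$ for the last $k$ steps of $\omega$ and $\omega'$. Apply Lemma~\ref{lemmPoly} to the walk started at $x_{N-k}(\omega_0)$ and to the coordinates of the polynomial map
\[
\w\longmapsto\pi(u_{R^k(\w-\w')}b')p.
\]
Since $1/\PP(\mathcal E)\in\mathcal O_j$, the supremum of this map on $B_2$ lies in $\mathcal O_j$, and so do its Taylor coefficients at $\w'$. Hence the nonconstant coefficients of $w\mapsto\pi(u_wb')p$ lie in $R^{-k}\mathcal O_j\subset\mathcal I_j$. Thus $b'^{-1}u_Wb'$ fixes $p$ over $\KK$. In particular,
\[
E=\operatorname{Ad}(b')^{-1}\e\in\mathfrak l\otimes\KK.
\]

\subsubsection{Irreducibility}
Suppose that $U$ is a proper nonzero $\mathfrak l$-invariant subspace of $\FF^{n+1}$. Then $b'(U\otimes\KK)$ is invariant under the map $v\mapsto(v_1,0,\ldots,0)$. So either it lies in $\{v_1=0\}$, or it contains $(1,0,\ldots,0)$.

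In the first case, clearing denominators in a vector of $U$ gives a nonzero $v\in x_N(\omega')^n$ with $\|v\|\in\mathcal O_j$ and $v_1\in\mathcal I_j$. As $\omega'$ is regular, this contradicts \eqref{eqnDio1} with $l=Ck_j$ and $C$ large. In the second case, a linear form vanishing on $U$ gives a nonzero vector $v$ of the dual lattice with $\|v\|\in\mathcal O_j$ and $v_0\in\mathcal I_j$. This contradicts \eqref{eqnDio2} in the same way.

Lemma~\ref{lemmAlgebra} therefore applies to $E$. Together with \eqref{eqnLH}, it shows that $\e_n\in\mathfrak h\otimes\KK$ for every $n$. By \eqref{eqnHV}, every $\e_n$ lies in $W$. This contradiction proves the proposition.

\subsection{Proof of Theorem~\ref{thmDecouple}}\label{subsecProofDecouple}
Let $\Psi(x)\leq M$. Then $x\in K\subset\Omega$, and for $W=\RR\e$ inequality \eqref{eqnA2} gives
\[
\int_{-1/2}^{1/2}A_W(au_{s\e}x)\,ds\leq\kappa M+C_0\leq M.
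\]
So $Z_{\RR\e}\neq\emptyset$. Choose $W\ni\e$ of maximal dimension with $Z_W\neq\emptyset$, and suppose that some $\e_n$ is not in $W$. We will add together many of the displacements given by Corollary~\ref{coroPartners} and obtain a larger subspace.

An \textit{$r$-cube at scale $i$} is a tuple $v_1,\ldots,v_r\in W^\perp$ with $|v_l|\leq R^{-i}$ for all $l$. Its \textit{vertices} are the $2^r$ subset sums, and its \textit{energy} is $R^{2i}\sum_l|v_l|^2\leq r$. The cube is \textit{$M'$-bounded at $x$} if $A(u_vx)\leq M'$ for every vertex $v$.

\begin{lemm}\label{lemmCubes}
There is a $c>0$ such that, for every $r\geq0$, there is an $M_r\geq M$ with the following property. For all integers $j\geq r$ and $L\geq1$, there exist $x\in Z$ and $r$-cubes at the scales $j,\ldots,j+L-1$, one at each scale, that are $M_r$-bounded at $x$ and have total energy at least $crL$.
\end{lemm}

\begin{proof}
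The case $r=0$ is trivial. Assume the statement for $r$, fix $j\geq r+1$ and $L$, and let $N$ be large. Choose $x_0\in Z$ and cubes at the scales $N+i$, $0\leq i<2N$, that are $M_r$-bounded at $x_0$ and have total energy at least $2crN$. Multiplying them by $R^N$ gives cubes $\mathcal C_i$ at the scales $i$.

Run the walk from $x_0$ for $N$ steps. If $i\geq\sqrt N$ and $v$ is a vertex of $\mathcal C_i$, then Lemma~\ref{lemmComp} with $g=u_{R^{-N}v}$ gives $\EE A(u_vx_N)\leq M_r+2C_1$. Let $\mathcal G$ be the set of regular paths for which all these cubes are $N^2$-bounded at $x_N$. By Markov's inequality, $\PP(\mathcal G)\to1$. Take $\omega$ and the elements $g_i$ from Corollary~\ref{coroPartners}, and put $g_i=1$ for the remaining $i$. With $y_0=x_N(\omega)$, we then have
\begin{equation}\label{eqnStart}
A(gy_0)\leq N^2\quad\text{for }g=u_v\text{ and }g=u_vg_i,
\end{equation}
whenever $i\geq\sqrt N$ and $v$ is a vertex of $\mathcal C_i$.

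Now start a new walk $y_k=a^ku_{\w_k}y_0$. Divide the integers in $[2\sqrt N,2N)$ into blocks of $L$ consecutive integers, discarding fewer than $L$ of them. To the block $k+j,\ldots,k+j+L-1$ we attach the time $k$, which is at least $\sqrt N$. For $i$ in this block, let $\mathcal C_i'$ be the $(r+1)$-cube at scale $i$ obtained by adjoining $f_{g_i}(\w_k)$ to $\mathcal C_i$.

If $g_i\neq1$, then \eqref{eqnQuad} and Lemma~\ref{lemmPoly} give $R^{2i}\,\EE|f_{g_i}(\w_k)|^2\gg1$. So the expected total energy of the cubes $\mathcal C_i'$ is at least
\[
2crN+c_3N-o(N),
\]
where $c_3>0$ does not depend on $r$ or $c$. We take $c=c_3/4$.

For each $i$, consider the $2^{r+1}$ companions $y_k^g$ with $g$ as in \eqref{eqnStart}. By \eqref{eqnAdd}, they satisfy $R^k\sup|f_g|\leq(2r+1)R^{-j}\leq10$. Lemma~\ref{lemmComp} then gives
\[
\EE A(y_k^g)\leq2^{-k}N^2+2C_1\leq3C_1.
\]
Discard $i$ if one of these companions has $A(y_k^g)>M_{r+1}$. The expected loss of energy is at most $2N(r+1)2^{r+1}\cdot3C_1/M_{r+1}$. We choose $M_{r+1}$, independently of $j$ and $L$, so that this is at most $cN$. For large $N$, the remaining cubes then have expected total energy at least $2c(r+1)N$. Hence, for some outcome and some block, they have total energy at least $c(r+1)L$.

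Let $k$ be the time of this block, and let $N\to\infty$. Pass to a subsequence along which the discarded positions in the block do not change, $y_k$ converges to some $x\in Z$, and the remaining cubes $R^k\mathcal C_i'$ converge. By \eqref{eqnAdd} and \eqref{eqnComp}, the companions converge to the points $u_vx$, where $v$ runs over the vertices of the limit cubes. By lower semicontinuity, these cubes are $M_{r+1}$-bounded at $x$. Using the zero cube at the discarded scales completes the induction.
\end{proof}

Apply the lemma with $L=1$, and write the cube as $R^{-j}v_1,\ldots,R^{-j}v_r$. At least $cr/2$ of the $v_l$ satisfy $c/2\leq|v_l|^2\leq1$. Given a large integer $\ell$, choose $r$ so large that $\ell$ of these must lie within $1/\ell$ of one another, and number them $v_1,\ldots,v_\ell$. Choose $k$ with
\[
8\leq\ell R^{k-j}|v_1|<8R.
\]
By taking $j$ large, we ensure that $2^{-k}M_r\leq C_1$ and that the cube is small enough for Lemma~\ref{lemmComp}. Put $\ell'=\lfloor8R^{j-k}/|v_1|\rfloor$, which lies between $\ell/R-1$ and $\ell$. As $\ell\to\infty$, we have, uniformly for $1\leq l\leq\ell'$,
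\[
\sigma_l:=R^{k-j}(v_1+\cdots+v_l)=\frac{8l}{\ell'}\,\frac{v_1}{|v_1|}+o(1).
\]
Lemma~\ref{lemmComp} with $g=u_{R^{-k}\sigma_l}$ shows that some outcome of the walk satisfies
\[
\frac1{\ell'}\sum_{l=1}^{\ell'}A(u_{\sigma_l}x_k)\leq3C_1.
\]
Let $\ell\to\infty$ along a subsequence. Lower semicontinuity and Fatou's lemma give a point $x\in Z$ and a unit vector $v\in W^\perp$ with
\[
\frac18\int_0^8A(u_{sv}x)\,ds\leq3C_1.
\]
The ball of radius $4$ in $W'=W+\RR v$ lies in the cylinder $B_4+[-4,4]v$. It contains a double cone over $B_4$, and so fills at least the proportion $1/d$ of that cylinder. Hence $A_{W'}(u_{4v}x)\leq3dC_1=M$. This contradicts the maximality of $W$ and proves Theorem~\ref{thmDecouple}.

\section{Hausdorff dimension from excursions}\label{secDimension}

We now return to nodes. Call $\nu$ \textit{good} if $\Phi(\nu)\leq M$. In that case $\Lambda(\nu)\in K\subset\Omega$. A \textit{safe chain} is a finite sequence of nodes, each a child of the one before, such that $\Lambda(\nu)\in\Omega$ for every node $\nu$ except possibly the last. For $m\in I\setminus S$ and $\delta>0$, define the open set
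\[
O_{m,\delta}=\bigl\{x\in X\bigm|\text{some }v\in x^m\text{ has }\|v\|<\delta\text{ and }\|v\|<16|I|\,|v_1|\bigr\}.
\]
A chain \textit{visits} this set if $\Lambda(\nu)\in O_{m,\delta}$ for one of its nodes.

\begin{prop}\label{propExcursion}
For all $m\in I\setminus S$ and $\delta>0$, there is an $L$ with the following property. Every good node $(\xi,t)$ with $t\geq L$ begins a safe chain of at most $L$ steps that visits $O_{m,\delta}$ and ends at a good node.
\end{prop}

\subsection{Proof of Proposition~\ref{propExcursion}}
Write $O=O_{m,\delta}$, and suppose that for every $L$ there is a good node $\nu_L$ for which the statement fails. Let $\mathcal R_j$ be the set of last nodes of safe chains that begin at some $\nu_L$ with $L\geq j$ and have at most $L-j$ steps. Define $\mathcal R_j^*$ in the same way, using only chains that visit $O$. Put
\[
\Psi(x)=\sup_j\,\inf\{\Phi(\nu)\mid\nu\in\mathcal R_j,\ \operatorname{dist}(\Lambda(\nu),x)<1/j\},
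\]
with $\inf\emptyset=\infty$, and define $\Psi^*$ similarly from $\mathcal R_j^*$.

Both functions are admissible. They are lower semicontinuous by construction, and \eqref{eqnA1} follows from \eqref{eqnPhiLower}. To check \eqref{eqnA2}, let $x\in\Omega$ with $\Psi(x)<\infty$, and choose $\nu_j'\in\mathcal R_j$ with $\Lambda(\nu_j')\to x$ and $\Phi(\nu_j')\to\Psi(x)$. For large $j$ the children $\nu_j'(s)$ lie in $\mathcal R_{j-1}$, and $\Lambda(\nu_j'(s))\to au_{s\e}x$ by \eqref{eqnLine}. Now use \eqref{eqnPhi} and Fatou's lemma. The argument for $\Psi^*$ is the same.

Since $O$ is open, and by the choice of the nodes $\nu_L$, we have
\begin{equation}\label{eqnStar}
\Psi^*=\Psi\text{ on }O,\qquad\Psi^*\geq M\text{ on }X.
\end{equation}
At any limit point of the sequence $\Lambda(\nu_L)\in K$ we have $\Psi\leq M$. Theorem~\ref{thmDecouple} therefore gives a subspace $W$ containing $\e$ and $\e_m$, and a point $x_0\in Z_W$. Write $A$ and $A^*$ for the averages of $\Psi$ and $\Psi^*$ over $B_4\subset W$, and let $(x_k)$ be any outcome of the walk from $x_0$.

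We claim that, for $k\geq1$, the function $w\mapsto\Psi(u_wx_k)$ is integrable over $B_4+[-R^k,R^k]\e_m$. For $k=0$ this holds with $B_3$ in place of $B_4$. Suppose that it holds for some $k$ with $B_3$. As $m\notin S$, all the points $u_wx_k$ involved lie in $\Omega$. By \eqref{eqnA2}, the function $w\mapsto\Psi(au_wx_k)$ is then integrable over $B_2+[-R^k,R^k]\e_m$. Since $u_wx_{k+1}=au_{w_k+w/R}x_k$, the claim follows for $k+1$.

The lattices $(u_{\w_k}x_0)^m$ lie in a compact set, so their covering radii are at most some $r_0$. Choose a lattice vector $v$ within distance $r_0$ of $(0,2r_0,0,\ldots,0)$. Then $|v_0|\leq r_0\leq v_1$ and $\|v\|\leq3r_0$. Put
\[
s=-v_0/v_1,\qquad x'=u_{R^ks\e_m}x_k.
\]
By the claim, $A(x')<\infty$. The $m$-th lattice of $x'$ contains $R^{-k/(m+1)}(0,v_1,\ldots,v_m)$. For $w\in B_4$, the element $u_w$ leaves the coordinate with index $1$ unchanged and multiplies lengths by at most $1+4\sqrt{|I|}$. So $u_{B_4}x'\subset O$ once $k$ is large, and then $A^*(x')=A(x')<\infty$ by \eqref{eqnStar}.

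Continue the walk from $x_k$, and apply the same steps to $x'$. The two trajectories have the same components in the degrees $n\in S$, so Lemma~\ref{lemmStep} applies to $\Psi^*$ at every step. After $l$ steps, the expected value of $A^*$ is at most $2^{-l}A^*(x')+2C_1$. For large $l$ this is less than $M$, which contradicts \eqref{eqnStar}.

\subsection{Proof of Theorem~\ref{thmMain}}
To a node $(\xi',t)$ we attach the interval $[\xi'-2e^{-t},\xi'+2e^{-t}]$, which contains the intervals of its children. Let $J$ be a bounded open interval, and take any node whose interval lies in $J$. By iterating \eqref{eqnPhi}, we find a good descendant of this node. It will be the root of a tree.

If $\nu$ is good, then \eqref{eqnPhi} shows that $\nu(s)$ is good for a set of $s$ of measure at least $1$. So we can select $q=\lfloor R/10\rfloor$ good children whose parameters $s$ are $5/R$-separated. Their intervals are separated by gaps of at least $e^{-t-\tau}$. The tree branches in this way, except on certain ranges of levels.

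List the pairs $(m,\delta)$ with $m\in I\setminus S$ and $1/\delta\in\NN$, and let $L_i$ be the number that Proposition~\ref{propExcursion} gives for the $i$-th pair. Choose levels $\ell_i\geq L_i$ with $\ell_{i+1}>\ell_i+L_i$ and $L_1+\cdots+L_i=o(\ell_i)$. From each node at level $\ell_i$, follow a single chain given by the proposition, extended by good children so that it has exactly $L_i$ steps.

Let $\mathcal K\subset J$ be the resulting Cantor set. Its natural measure gives mass $q^{-(1-o(1))k}$ to each interval of level $k$, and these intervals are $\gg R^{-k}$ apart. By the mass distribution principle,
\[
\dim\mathcal K\geq\frac{\log q}{\log R}.
\]

Let $\xi\in\mathcal K$ and $n\in S$. For each large $t\in\tau\NN$, there is a node $(\xi',t)$ with $|\xi-\xi'|\leq2e^{-t}$ and $\Lambda(\xi',t)\in\Omega$. By \eqref{eqnLine}, it follows that $\lambda(\Lambda(\xi,t)^n)\geq\delta_1$ for some $\delta_1>0$ and all $t\geq0$. Given a nonzero $P\in\ZZ[T]$ of degree at most $n$, choose $t$ with $e^{t/(n+1)}=CH(P)$. If the constant $C$ is large, then the last $n$ coordinates in \eqref{eqnVector} have norm at most $\delta_1/2$. The first coordinate then gives $|P(\xi)|\geq\frac12\delta_1(CH(P))^{-n}$. Thus $\xi\in\B_n$.

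Now let $m\in I\setminus S$. There are arbitrarily small $\delta$, and nodes $(\xi',t)$ with $t$ arbitrarily large, such that $|\xi-\xi'|\leq2e^{-t}$ and $\Lambda(\xi',t)\in O_{m,\delta}$. By \eqref{eqnVector}, there is a nonzero $P\in\ZZ[T]$ of degree at most $m$ with
\[
|P(\xi')|\ll e^{-t}|P'(\xi')|,\qquad H(P)\ll|P'(\xi')|,\qquad H(P)\ll\delta e^{t/(m+1)},
\]
where the constants depend only on $I$ and $J$. For large $t$, the first two inequalities force $P$ to change sign within $O(e^{-t})$ of $\xi'$. The corresponding real root $\alpha$ has $H(\alpha)\ll H(P)$ by Gelfond's inequality \cite[Lemma~A.3]{Bu}. Hence
\[
|\xi-\alpha|\ll e^{-t}\ll\delta^{m+1}H(\alpha)^{-m-1},
\]
and so $\xi\notin\B_m^*$.

Finally, $\tau$ may be taken arbitrarily large in Section~\ref{subsecConstants}, and $\log q/\log R\to1$ as $\tau\to\infty$. This proves the theorem.

\subsection{Proof of Corollary~\ref{coroMain}}
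Apply Theorem~\ref{thmMain} with $I=\{m,n\}$ and $S=\{n\}$. The thick set $\B_n\setminus\B_m^*$ is contained in both $\B_n\setminus\B_m$ and $\B_n^*\setminus\B_m^*$. For the last statement, take $m=1$ and remove the countably many algebraic numbers. By Khintchine's transference principle, $\xi\in\B_n$ if and only if $(\xi,\ldots,\xi^n)$ is a badly approximable vector.

\end{document}
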